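\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\jy}{\langle y\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On the convergence to a single wave in shifting environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We locate, up to $o(1)$, the front of the Fisher--KPP equation whose growth
profile moves along $X(t)=\beta t-\eta\log(1+t)$, and we prove convergence to a
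single wave. Under integrability conditions on the tails of the profile, which
cannot be weakened, the results cover all $(\beta,\eta)$ for monotone profiles,
and all but one value of $\beta$ for general profiles. This settles the questions
left open by Lam and Wu, who treated an increasing step up to $O(1)$. For a
decreasing profile moving at the critical speed, the delay is of order $t^{1/3}$,
and the limiting shift is explicit and independent of the initial data.
\end{abstract}

\section{Introduction}

We study the large-time behavior of the Fisher--KPP equation
\begin{equation}\label{eq}
u_t=u_{xx}+u\big(g(x-X(t))-u\big),\qquad X(t)=\beta t-\eta\log(1+t),
\end{equation}
for $t>0$ and $x\in\R$, where $\beta,\eta\in\R$. The unknown $u$ is the density
of a population whose growth rate $g$ is carried along the curve $X$. The profile
$g$ connects $g(-\infty)=R>0$ to $g(+\infty)=1$, and the initial datum satisfies
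\begin{equation}\label{u0}
0\le u_0\in L^\infty(\R),\qquad \liminf_{x\to-\infty}u_0(x)>0,\qquad
u_0(x)=0\ \text{ for large }x.
\end{equation}
We say that $u$ \emph{converges to $\Psi$ along $m$} if
\[
\sup_{x\in\R}|u(t,x)-\Psi(x-m(t))|\to0\qquad\text{as }t\to\infty .
\]
Our aim is to find $\Psi$, and to find $m(t)$ up to $o(1)$.

\subsubsection*{Homogeneous environments and Bramson's theorem}

For $0<\lambda\le\sqrt R$, the equation
\begin{equation}\label{hom}
U_t=U_{xx}+U(R-U)
\end{equation}
has a decreasing traveling wave $\Phi_{\lambda,R}(x-c_\lambda t)$ connecting $R$
to $0$, with speed $c_\lambda=\lambda+R/\lambda$. We normalize it at $+\infty$ by
$\Phi_{\lambda,R}(z)\sim e^{-\lambda z}$ if $\lambda<\sqrt R$, and by
$\Phi_{\lambda,R}(z)\sim ze^{-\lambda z}$ if $\lambda=\sqrt R$. We will use the
following theorem of Bramson \cite{Bramson}. PDE proofs are given in
\cite{HNRR,NRR} for steep data and in \cite{Zhang} for the other cases.

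\begin{thmA}
Let $U$ solve \eqref{hom}, with $0\le U_0\le R$ and
$\liminf_{x\to-\infty}U_0>0$. Suppose that for large $x$ either
$U_0=x^pe^{-\sqrt Rx}$ with $p\in\R$, or $U_0=0$, in which case we set
$p=-\infty$. Then $U$ converges to $\Phi_{\sqrt R,R}$ along $m_p(t)+x_*$ for some
constant $x_*$, where
\begin{equation}\label{mp}
m_p(t)=2\sqrt R\,t+\frac1{\sqrt R}\times
\begin{cases}
-\frac32\log t&\text{if }p<-2,\\
-\frac32\log t+\log\log t&\text{if }p=-2,\\
\frac{p-1}2\log t&\text{if }p>-2.
\end{cases}
\end{equation}
\end{thmA}

\subsection{Fronts in shifting environments}

The spreading speed of \eqref{eq} is well understood. A favorable region far ahead
of the front can accelerate it, an effect known as nonlocal pulling
\cite{HS,GL}. Speed formulas are given in \cite{LY} and, for non-monotone
profiles, in \cite{LNY,GGM}; see also the survey \cite{LWY}. The front can also
lock to the environment. It is then described by a \emph{forced wave}, that is, a
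positive solution of
\[
\Psi''+\beta\Psi'+\Psi(g-\Psi)=0,\qquad \Psi(-\infty)=R,\quad\Psi(+\infty)=0 .
\]
For $\eta=0$, Berestycki and Fang \cite{BF} studied the existence, multiplicity
and attractivity of forced waves. Their tails at $\beta=2$, and their stability
for data lying above a multiple of the wave, are studied in \cite{TWW}.

The work closest to ours is that of Lam and Wu \cite{LW}. For the increasing step
$g=R+(1-R)\one_{y>0}$, with $R<1$, they found the logarithmic correction and
proved convergence to a wave up to a bounded, time-dependent shift. They left four
questions open:
\begin{itemize}
\item[(Q1)] Does their formula persist for $\beta=2$ and $\frac12\le\eta<\frac32$?
\item[(Q2)] Does $u$ converge to a forced wave when $(\beta,\eta)=(2,\frac32)$?
\item[(Q3)] Do the results extend to smooth increasing profiles with exponential
tails?
\item[(Q4)] What is the delay for a decreasing step when $\beta\ge2\sqrt R$?
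\end{itemize}
We answer all four, and we show that the shift converges. A related $o(1)$ result
was recently obtained by Hanigk and Hartung \cite{HH}, for the extremal particles
of branching Brownian motion with a static step as branching rate.

\subsubsection*{Main results}

Let $\omega_+(s)=\sup_{y\ge s}|g(y)-1|$ and $\omega_-(s)=\sup_{y\le-s}|g(y)-R|$.
Unless stated otherwise we assume \eqref{u0} and
\begin{description}
\item[(G)] $g$ is bounded and measurable, $\inf g>0$, and
$\displaystyle\int_0^\infty\big(s\,\omega_+(s)+\omega_-(s)\big)\,ds<\infty$.
\end{description}
Let $\mu\ge\max\{1,R\}$ be the top of the spectrum of $\partial_y^2+g$ in
$L^2(\R)$, and set
\[
\nu=\sqrt{\mu-R},\qquad \beta_*=2\sqrt R+2\nu .
\]
When $\mu>R$, let $\varphi$ be the positive solution of
$\varphi''+g\varphi=\mu\varphi$ that decays at $-\infty$, and define
\begin{equation}\label{d}
q=\nu\eta-\frac d2,\qquad
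d=\begin{cases}
3&\text{if $\mu=1$ and $\varphi$ is unbounded},\\
1&\text{if $\mu=1$ and $\varphi$ is bounded},\\
0&\text{if }\mu>1 .
\end{cases}
\end{equation}
If $R<1$ and $g\le1$, in particular if $g$ is increasing, then $\mu=1$ and
$\varphi$ is convex, so $d=3$. Adding a bump of growing height to an increasing
step produces $d=3$, then $d=1$, then $d=0$. If $R>1$ and $g\le R$, then $\mu=R$.

We begin with the cases where the population keeps up with the environment.

\begin{theorem}\label{T1}
\begin{itemize}
\item[\rm(i)] Let $\beta<2$, or let $\beta=2$ and $\eta>\frac32$. There is
$x_\infty\in\R$ such that, for every function $r(t)\to\infty$,
\[
\sup_{x\ge X(t)+r(t)}\big|u(t,x)-\Phi_{1,1}(x-2t+\tfrac32\log t-x_\infty)\big|\to0 .
\]
\item[\rm(ii)] Let $(\beta,\eta)=(2,\frac32)$. Then $u$ converges along $X$ to a
forced wave, which satisfies $\Psi(y)\sim\alpha ye^{-y}$ at $+\infty$ for some
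$\alpha>0$.
\item[\rm(iii)] Let $2\le\beta<2\sqrt\mu$, with $\eta<\frac32$ if $\beta=2$. Then
$u$ converges along $X$ to the unique forced wave satisfying
$\Psi(y)=O(e^{-\beta y/2})$ at $+\infty$.
\end{itemize}
\end{theorem}

Part (ii) answers (Q2). Part (iii) is the analogue of the attractivity result of
\cite{BF} for $\eta=0$. The next two theorems answer (Q1) and (Q3).

\begin{theorem}[Supercritical pulling]\label{T2}
Let $\mu>R$, and assume either
\begin{itemize}
\item[\rm(i)] $2\sqrt\mu<\beta<\beta_*$ and $\eta\in\R$; or
\item[\rm(ii)] $d=3$, $\beta=2$ and $\eta<\frac32$.
\end{itemize}
Set $\lambda=\beta/2-\nu\in(0,\sqrt R)$. Then, for some $x_\infty\in\R$, $u$
converges to $\Phi_{\lambda,R}$ along
\[
c_\lambda t-\frac1\lambda\Big(\frac d2-\nu\eta\Big)\log t+x_\infty .
\]
\end{theorem}

\begin{theorem}[Critical pulling and no pulling]\label{T3}
For some $x_\infty\in\R$, $u$ converges to $\Phi_{\sqrt R,R}$
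\begin{itemize}
\item[\rm(i)] along $m_q(t)+x_\infty$, if $\mu>R$ and $\beta=\beta_*$;
\item[\rm(ii)] along $2\sqrt R\,t-\frac3{2\sqrt R}\log t+x_\infty$, if
$\beta>\beta_*$.
\end{itemize}
\end{theorem}

For decreasing profiles $\beta_*=2\sqrt R$, so Theorem~\ref{T3}(ii) answers (Q4)
when $\beta>2\sqrt R$. At $\beta=2\sqrt R$ the delay is not logarithmic.

\begin{theorem}[Delay of order $t^{1/3}$]\label{T4}
Let $R>1$, $g\le R$, $\int_0^\infty s^2\omega_-(s)\,ds<\infty$ and
$\beta=2\sqrt R$. Define constants $k_\Phi$ and $y_g$ by
\[
e^{\sqrt Rz}\,\Phi_{\sqrt R,R}(z)=z+k_\Phi+o(1)\quad(z\to+\infty),\qquad
\phi(y)=y_g-y+o(1)\quad(y\to-\infty),
\]
where $\phi$ solves $\phi''=(R-g)\phi$ with $\phi(+\infty)=0$ and
$\phi'(-\infty)=-1$. Then $u$ converges to $\Phi_{\sqrt R,R}$ along
\[
X(t)-\Big(\frac{3\pi^2t}{\sqrt R}\Big)^{1/3}+y_g+k_\Phi+\frac{3\eta}2-\frac3{4\sqrt R}.
\]
\end{theorem}

This position does not depend on $u_0$. For the decreasing step,
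$y_g=(R-1)^{-1/2}$.

Finally, the tail conditions cannot be weakened. For $0<b<R$, let
$\xi_b(t)=\sup\{x:u(t,x)\ge b\}$.

\begin{theorem}\label{T5}
\begin{itemize}
\item[\rm(i)] Let $g$ be nondecreasing from $R\in(0,1)$ to $1$, without assuming
{\bf(G)}. Let $\beta,\eta,\lambda,q$ be as in Theorem~\ref{T2}, with $\mu=1$ and
$d=3$. Set $I_-=\int_{-\infty}^0(g-R)\,dy$ and $I_+=\int_0^\infty y(1-g)\,dy$.
Then
\[
\xi_b(t)-c_\lambda t-\frac q\lambda\log t\to
\begin{cases}
+\infty&\text{if }I_-=\infty\text{ and }I_+<\infty,\\
-\infty&\text{if }I_-<\infty\text{ and }I_+=\infty.
\end{cases}
\]
\item[\rm(ii)] Let $g$ be nonincreasing and satisfy {\bf(G)}, with $R>1$ and
$\beta=2\sqrt R$. If $\int_{-\infty}^0y^2(R-g)\,dy=\infty$, then
$\xi_b(t)-X(t)+(3\pi^2t/\sqrt R)^{1/3}\to-\infty$.
\end{itemize}
\end{theorem}

\subsection{The front position for monotone profiles when $\eta=0$}

Up to an additive constant and $o(1)$, the theorems give the following positions.
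Here $\lambda=\beta/2-\sqrt{1-R}$.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c||c|c|}
\hline
\multicolumn{2}{|c||}{$g$ increasing $(R<1)$}&\multicolumn{2}{c|}{$g$ decreasing $(R>1)$}\\ \hline
$\beta<2$&$2t-\frac32\log t$&$\beta<2$&$2t-\frac32\log t$\\
$2\le\beta<\beta_*$&$c_\lambda t-\frac3{2\lambda}\log t$&$2\le\beta<\beta_*$&$\beta t$\\
$\beta=\beta_*$&$2\sqrt Rt-\frac5{4\sqrt R}\log t$&$\beta=\beta_*$&$2\sqrt Rt-(3\pi^2t/\sqrt R)^{1/3}$\\
$\beta>\beta_*$&$2\sqrt Rt-\frac3{2\sqrt R}\log t$&$\beta>\beta_*$&$2\sqrt Rt-\frac3{2\sqrt R}\log t$\\ \hline
\end{tabular}
\end{center}

\subsection{Approach and discussion}

From \cite{LW} we take the plan of first estimating $u$ near $X(t)$ and then
solving a boundary value problem behind $X(t)$. In the first step, \cite{LW} glues
solutions of the heat equation, using the Dirichlet estimates of \cite{HNRR}.
Instead, we compare $u$ with the Schr\"odinger semigroup of the whole profile. This
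gives exact asymptotics and needs no step structure. The dependence of the decay
of such semigroups on a zero-energy resonance is classical; see \cite{Murata}. The
exponential weights in Section~\ref{S2} follow Davies \cite{Davies}, and
restarting at a late time to identify the shift is an idea used in \cite{NRR}.

In Theorem~\ref{T4}, the less favorable region acts as an absorbing wall. The
scale $t^{1/3}$ and its constant are known for critical branching Brownian motion
with absorption, which corresponds to a Dirichlet condition on a straight line
\cite{Kesten,DS,BBS}. Convergence to a wave in that setting is due to Maillard and
Schweinsberg \cite{MS}. Our barriers start from the sine profile in a slowly
varying strip that appears in those works and in \cite{Roberts}. The new points
are the penetrable, curved wall and the explicit constant term.

Theorems~\ref{T1}--\ref{T3} cover every profile satisfying {\bf(G)} when
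$\beta\ne2\sqrt\mu$. At $\beta=2\sqrt\mu$ we cover the increasing profiles, and
the decreasing ones that satisfy the moment condition of Theorem~\ref{T4}. We do
not settle this speed in general, for example when $\mu$ is an eigenvalue.

\subsection{Organization of the paper}

Section~\ref{S2} contains the linear estimates. Section~\ref{S3} shows that the
tail of the solution determines the limiting wave, and proves Theorem~\ref{T1}.
Theorems~\ref{T2} and~\ref{T3} are proved in Section~\ref{S4},
Theorem~\ref{T4} in Section~\ref{S5}, and Theorem~\ref{T5} in Section~\ref{S6}.
The Appendix proves Lemma~\ref{L:semi}.

\section{Estimates for the linear equation in the moving frame}\label{S2}

Replacing $(t,x)$ by $(t+1,x+\beta)$, we assume from now on that $t\ge1$ and
$X(t)=\beta t-\eta\log t$. This only changes the constants $x_\infty$. We write
$\jy=1+|y|$ and $(f,h)=\int_\R fh$. Solutions are understood in
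$W^{2,1}_{p,\rm loc}$ and grow at most exponentially in space.

We use the following standard facts. There is $M$ such that $0<u\le M$ for $t>1$.
For each $T>1$, the function $u(T,\cdot)$ has a positive infimum on every left
half-line, and decays faster than any exponential at $+\infty$. Sums of
nonnegative supersolutions of \eqref{eq} or \eqref{hom} are supersolutions, and so
are their multiples by constants $K\ge1$. Small positive constants are
subsolutions. Hence, for any continuous curve $m$,
\begin{equation}\label{behind}
\liminf_{t\to\infty}u(t,m(t))>0\quad\Longrightarrow\quad
\liminf_{t\to\infty}\ \inf_{x\le m(t)}u(t,x)>0 .
\end{equation}

\subsection{Reduction to a Schr\"odinger semigroup}

Given $\rho\in\R$, define $v$ by
\begin{equation}\label{v}
u(t,X(t)+y)=\Gamma(t)\,e^{-X'(t)y/2}\,v(t,y),\qquad
\Gamma(t)=t^{\beta\eta/2}e^{(\rho-\beta^2/4)t+\eta^2/(4t)} .
\end{equation}
Since $\Gamma'/\Gamma=\rho-X'^2/4$ and $X''=\eta/t^2$, we obtain
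\begin{equation}\label{veq}
\cP_{\rho-g}\,v=-uv,\qquad\text{where}\quad
\cP_V:=\partial_t-\partial_y^2+V(y)-\frac{\eta y}{2t^2}.
\end{equation}
Conjugation by $e^{-\eta y/(2t)}$ turns $\cP_V$ into an operator with bounded
coefficients, so the comparison principle holds for $\cP_V$.

Let $V\in L^\infty(\R)$ be such that $H=-\partial_y^2+V\ge0$. For a function
$Z(t,y)$, put
\[
N_Z(t)=t^{-1}\big\|e^{|y|/\sqrt t}Z(t)\big\|_{L^2}.
\]
If $Z\ge0$ and $\cP_VZ\le0$ for $t>T\ge1+\eta^2$, then
\begin{equation}\label{agmon}
N_Z(t)\le N_Z(T)\qquad\text{for }t\ge T .
\end{equation}
Indeed, by comparison and monotone approximation it suffices to consider solutions
with compactly supported data. For these, $W=e^{|y|/\sqrt t}Z$ satisfies
\[
\frac12\frac d{dt}\|W\|_2^2\le-\int(W_y^2+VW^2)+\frac1t\|W\|_2^2
+\Big(\frac{|\eta|}{2t^2}-\frac1{2t^{3/2}}\Big)\int|y|W^2\le\frac1t\|W\|_2^2 .
\]
If $\beta>0$, the function $v$ in \eqref{v} has $N_v(T)<\infty$ for all large $T$.

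Suppose in addition that $\liminf_{y\to-\infty}V>0$. Let $\varphi_V\not\equiv0$ be
a solution of $H\varphi=0$ that decays at $-\infty$. It has no zero $y_0$.
Otherwise $\varphi_V\one_{y<y_0}$ would minimize the quadratic form of $H$ without
solving the equation. Conversely, positivity of $\varphi_V$ implies $H\ge0$. We
say that $V$ is
\begin{itemize}
\item of \emph{type $0$} if $\liminf_{y\to+\infty}V>0$ and $\varphi_V\in L^2$; we
then take $\varphi_V>0$ with $\|\varphi_V\|_2=1$;
\item of \emph{type $1$} if $\int_0^\infty y|V|<\infty$ and, after normalization,
$\varphi_V(+\infty)=1$;
\item of \emph{type $3$} if $\int_0^\infty y|V|<\infty$ and, after normalization,
$\varphi_V'(+\infty)=1$.
\end{itemize}
When $\int_0^\infty y|V|<\infty$, the equation $H\varphi=0$ has solutions
asymptotic to $1$ and to $y$ at $+\infty$, so $V$ is of type $1$ or $3$. In
particular, if $\mu>R$, then $\mu-g$ is of the type $d$ given in \eqref{d}.

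Let $V$ be of type $3$, and let $W\ge0$ be bounded with
$\int_0^\infty yW<\infty$. The identity
$\varphi_V^2(\varphi_{V+W}/\varphi_V)'=\int_{-\infty}^yW\varphi_V\varphi_{V+W}$
shows that $V+W$ is of type $3$, and that
\begin{equation}\label{wr}
0\le1-\frac{\varphi_{V+W}(y)}{\varphi_V(y)}\le
\int_y^\infty\varphi_V^{-2}\cdot\int_\R W\varphi_V^2 .
\end{equation}

Set $\kappa_0=1$, $\kappa_1=1/\sqrt\pi$ and $\kappa_3=1/(2\sqrt\pi)$. The
following lemma is proved in the Appendix.

\begin{lemma}\label{L:semi}
Let $V$ be of type $d$, and let $\jy^2f\in L^2$. Then
$t^{d/2}e^{-tH}f\to\kappa_d(f,\varphi_V)\varphi_V$ locally uniformly as
$t\to\infty$, and
\[
|e^{-tH}f(y)|\le C\jy\,\big\|\jy^2f\big\|_2\times
\begin{cases}t^{-1/4}&\text{if }0<t\le1,\\ t^{-d/2}&\text{if }t\ge1.\end{cases}
\]
\end{lemma}

The term $\eta y/(2t^2)$ does not change these asymptotics.

\begin{lemma}\label{L:pert}
Let $V$ be of type $d$. Let $a(t,y)\ge0$ be bounded, with $a\le Ct^{-2}$ for
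$|y|\le t^{3/4}$. Let $Z$ solve $\cP_VZ+aZ=0$ for $t>T\ge1+\eta^2$, where
$Z(T)=f\ge0$, $f\not\equiv0$ and $N:=N_Z(T)<\infty$. Then
$Z\le C_Z\jy t^{-d/2}$ for $t\ge T+1$, and there is $\alpha>0$ such that
$t^{d/2}Z\to\alpha\varphi_V$ locally uniformly. Moreover,
\begin{equation}\label{alpha}
|\alpha-\kappa_d(f,\varphi_V)|\le CT^{-1/4}\big((f,\varphi_V)+N\big),
\end{equation}
with $C$ independent of $T$ and $f$.
\end{lemma}

\begin{proof}
Write $Z_t+HZ=a_1Z+F$, where
\[
a_1=\Big(\frac{\eta y}{2t^2}-a\Big)\one_{|y|\le t^{3/4}},\qquad
F=\Big(\frac{\eta y}{2t^2}-a\Big)Z\,\one_{|y|>t^{3/4}} .
\]
Then $|a_1|\le Ct^{-5/4}$, and \eqref{agmon} gives
$\|\jy^2F(t)\|_2\le CNt^{-4}$. Let $\sigma=CT^{-1/4}$ bound
$\int_T^\infty\|a_1\|_\infty\,dt$. On nonnegative functions, the propagator of
$\partial_t+H-a_1$ from time $s\ge T$ to time $t$ lies between
$e^{-\sigma}e^{-(t-s)H}$ and $e^{\sigma}e^{-(t-s)H}$. By Duhamel's formula,
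\[
\big|Z(t)-e^{-(t-T)H}f\big|\le(e^\sigma-1)e^{-(t-T)H}f
+e^\sigma\int_T^te^{-(t-s)H}|F(s)|\,ds .
\]
Splitting the integral at $s=t/2$ and using Lemma~\ref{L:semi}, we bound it by
$C\jy NT^{-1}t^{-d/2}$. This proves the upper bound on $Z$. It also gives, for
every $r>0$,
\begin{equation}\label{sand}
\limsup_{t\to\infty}\sup_{|y|\le r}\big|t^{d/2}Z-\kappa_d(f,\varphi_V)\varphi_V\big|
\le C_rT^{-1/4}\big((f,\varphi_V)+N\big).
\end{equation}
Apply \eqref{sand} with $(T,f)$ replaced by $(s,Z(s))$, noting that
$N_Z(s)\le N$. Since $t^{d/2}Z(t,0)$ is bounded, $(Z(s),\varphi_V)$ is bounded for
large $s$. The right side therefore tends to $0$ as $s\to\infty$. Hence
$t^{d/2}Z$ converges to $\alpha\varphi_V$ for some $\alpha\ge0$, and \eqref{alpha}
follows from \eqref{sand}.

Finally, fix a bounded, compactly supported $f_0\ge0$ with $f_0\not\equiv0$. By
\eqref{alpha}, the solution starting from $f_0$ at a sufficiently late time $s$
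has a positive limit. Since $Z(s)$ dominates a positive multiple of $f_0$, we get
$\alpha>0$.
\end{proof}

When $\beta=2$, the coefficient $u$ in \eqref{veq} need not be integrable in time.
The next lemma lets us treat it as part of the potential.

\begin{lemma}\label{L:two}
Let $V_1,V_2$ be of type $3$. Let $Z>0$ satisfy $N_Z(t)<\infty$ and
$\cP_{V_1}Z\le0\le\cP_{V_2}Z$ for large $t$. Then there is $\alpha>0$,
independent of $V_2$, such that for every $y$,
\[
\alpha\varphi_{V_2}(y)\le\liminf_{t\to\infty}t^{3/2}Z(t,y)
\le\limsup_{t\to\infty}t^{3/2}Z(t,y)\le\alpha\varphi_{V_1}(y).
\]
\end{lemma}

\begin{proof}
For large $s$, let $Z_i^s$ solve $\cP_{V_i}Z_i^s=0$ with $Z_i^s(s)=Z(s)$. By
Lemma~\ref{L:pert}, $t^{3/2}Z_i^s\to\alpha_i(s)\varphi_{V_i}$. Since
$Z_2^s\le Z\le Z_1^s$, the function $\alpha_1$ is nonincreasing, $\alpha_2$ is
nondecreasing, and $0<\alpha_2\le\alpha_1$.

By \eqref{agmon} and \eqref{alpha}, the moments $M_i(s)=(Z(s),\varphi_{V_i})$ are
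bounded and $\alpha_i(s)-\kappa_3M_i(s)\to0$. For each $r$, the region $y\le r$
contributes $O(s^{-3/2})$ to $M_i(s)$, because $Z(s)\le C\jy s^{-3/2}$. Since
$\varphi_{V_1}/\varphi_{V_2}\to1$ at $+\infty$, it follows that $M_1-M_2\to0$.
Thus $\alpha_1$ and $\alpha_2$ have the same limit $\alpha$.
\end{proof}

\subsection{The solution near the interface}

\begin{proposition}\label{P:int}
Take $\rho=\mu$ in \eqref{v}.
\begin{itemize}
\item[\rm(a)] If $\beta>2\sqrt\mu$, then for every $L$ and all large $t$,
$\sup_{x\ge X(t)-L}u(t,x)\le C_L\,t\,\Gamma(t)$.
\item[\rm(b)] Let $\mu>R$. Assume that $\beta>2\sqrt\mu$, or that $d=3$, $\beta=2$
and $\eta<\frac32$. Then $t^{d/2}v(t,y)\to\alpha_0\varphi_{\mu-g}(y)$ for some
$\alpha_0>0$ and every $y$.
\end{itemize}
In both cases, $\sup_{x\ge X(t)-L}u(t,x)\to0$ for every $L$.
\end{proposition}

\begin{proof}
Let $V=\mu-g$, so that $H\ge0$ and $\cP_Vv\le0$. By \eqref{agmon}, the $L^2$ norm
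of $u(t,\cdot)$ on $x\ge X(t)-L$ is at most $C_Lt\Gamma(t)$. Local parabolic
estimates give (a).

In (b), comparison and Lemma~\ref{L:pert} give
\begin{equation}\label{ub}
u(t,X(t)+y)\le C\,\Gamma(t)\,t^{-d/2}\jy e^{-X'(t)y/2}\qquad\text{for large }t .
\end{equation}
If $\beta>2\sqrt\mu$, this is exponentially small in $t$ for $|y|\le t^{3/4}$.
Hence Lemma~\ref{L:pert} applies to $v$ itself, with $a=u$.

If $d=3$, $\beta=2$ and $\eta<\frac32$, then
$\Gamma(t)t^{-3/2}\sim t^{\eta-3/2}\to0$. For each $n$ and all large $t$, we
therefore have
\[
u(t,X(t)+y)\le W_n(y):=M\one_{y<-n}+n^{-1}e^{-|y|/2}.
\]
Apply Lemma~\ref{L:two} with $V_1=V$ and $V_2=V+W_n$. By \eqref{wr},
$\varphi_{V+W_n}\to\varphi_V$ as $n\to\infty$, which proves (b). The last
assertion follows from (a) and \eqref{ub}.
\end{proof}

\section{From the tail of the solution to the wave}\label{S3}

\subsection{A Liouville-type lemma}

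\begin{lemma}\label{L:match}
Let $m\in C^1$ with $m'(t)\to c$. Suppose that $m-X\to+\infty$, or $m\equiv X$, or
$m-X\to-\infty$, and set $G=1$, $G=g$ or $G=R$ accordingly. Let $\psi>0$ satisfy
$\psi''+c\psi'+G\psi\le0$ on a half-line $[z_0,\infty)$. Assume that, for some
$\alpha\ge0$,
\begin{equation}\label{tail}
\lim_{z\to\infty}\limsup_{t\to\infty}\Big|\frac{u(t,m(t)+z)}{\psi(z)}-\alpha\Big|=0 .
\end{equation}
If $\alpha=0$, assume also that $\liminf_{t\to\infty}u(t,m(t)+z)>0$ for some $z$.
Then $u(t,m(t)+\cdot)\to\Psi$ locally uniformly, where $\Psi$ is the unique
bounded positive solution of
\[
\Psi''+c\Psi'+\Psi(G-\Psi)=0,\qquad\liminf_{z\to-\infty}\Psi>0,\qquad
\lim_{z\to+\infty}\Psi/\psi=\alpha .
\]
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the set of bounded solutions of $w_t=w_{zz}+cw_z+w(G-w)$ on
$\R^2$ with two properties: $w$ has a positive infimum on each set
$\R\times(-\infty,z]$, and $w/\psi\to\alpha$ as $z\to\infty$, uniformly in $t$. By
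parabolic estimates, Harnack's inequality and \eqref{behind}, every sequence
$u(t_n+t,m(t_n+t)+z)$ with $t_n\to\infty$ has a subsequence converging to an
element of $\mathcal A$. Since $\mathcal A$ is invariant under time translations,
it suffices to show that it has only one element.

Let $w_1,w_2\in\mathcal A$. Set $\theta=\max\{1,\sup_{z\le z_0}w_1/w_2\}$, the
supremum being over all times, and $D=w_1-\theta w_2$. Then
\begin{equation}\label{D}
D_t-D_{zz}-cD_z-(G-w_1-\theta w_2)D=-\theta(\theta-1)w_2^2\le0 .
\end{equation}
We have $D\le0$ for $z\le z_0$. Given $\ep>0$, we also have $D\le\ep\psi$ at
$z=z_1$ for every large $z_1$. Let $\gamma=\inf_{z\le z_1}w_1>0$. On
$[s,\infty)\times[z_0,z_1]$, comparison gives
$D\le(\ep+Ke^{-\gamma(t-s)})\psi$, with $K$ independent of $s$. Letting
$s\to-\infty$, then $z_1\to\infty$ and $\ep\to0$, we get $D\le0$ on $\R^2$.

If $\theta>1$, the right side of \eqref{D} is bounded above by a negative constant
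for $z\le z_0+1$. Comparison on unit parabolic cylinders then gives
$\sup_{z\le z_0}D<0$, which contradicts the definition of $\theta$. Hence
$w_1\le w_2$, and $w_1=w_2$ by symmetry.
\end{proof}

\begin{remark}\label{R:unif}
Let $m$ be Lipschitz, with $\liminf u(t,m(t))>0$. Suppose that $t_n\to\infty$,
$x_n-m(t_n)\to-\infty$ and $x_n-X(t_n)\to\pm\infty$. By \eqref{behind}, every
limit of $u(t_n+\cdot,x_n+\cdot)$ is a bounded entire solution of
$w_t=w_{xx}+w(g(\pm\infty)-w)$ with positive infimum. It therefore equals
$g(\pm\infty)$. Consequently, to prove Theorems~\ref{T1}--\ref{T3} it suffices to
establish locally uniform convergence in the frame $m$, together with
\begin{equation}\label{right}
\lim_{z\to\infty}\limsup_{t\to\infty}\sup_{x\ge m(t)+z}u(t,x)=0 .
\end{equation}
\end{remark}

\subsection{Proof of Theorem \ref{T1}}

Let $\psi_0\sim1$ and $\psi_1\sim y$ (as $y\to+\infty$) solve $\psi''=(1-g)\psi$.
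Fix $y_1$ such that both are positive on $[y_1,\infty)$.

\begin{proof}[Proof of {\rm(i)} and {\rm(ii)}]
Let $Y(t)=2t-\frac32\log t+y_0$. There is $C_0$, independent of $y_0$, such that
$Y-X\ge y_0-C_0$. Define $v$ by \eqref{v} with $\rho=1$ and with $(X,\beta,\eta)$
replaced by $(Y,2,\frac32)$, and define $\cP_V$ accordingly. Then
$\Gamma\sim t^{3/2}$ and
\[
\cP_0v=\big(g(y+Y-X)-1-u\big)v .
\]
Put $\omega(y)=\omega_+(y+y_0-C_0)$ and
\[
V=\one_{y<0}-\omega\one_{y\ge0},\qquad V_1=V-\tfrac12\one_{y<0}.
\]
Choose $y_0$ so large that $\int_0^\infty(1+y)\omega<1/5$. The solution of
$\varphi''=V_1\varphi$ that equals $e^{y/\sqrt2}$ for $y\le0$ then satisfies
$\varphi\le1+y$ and $\varphi'\ge1/2$ for $y\ge0$. Hence $V_1$, and therefore $V$,
is of type $3$.

For a large $T$, let $S$ solve $\cP_VS=0$ with $S(T)=v(T)$. By
Lemma~\ref{L:pert}, $t^{3/2}S\to\alpha_S\varphi_V$ with $\alpha_S>0$. Define
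$\bar u(t,Y+y)=\Gamma e^{-Y'y/2}S$. This function has a positive infimum on the
curve $x=Y(t)$, and it solves the heat equation for $x<Y(t)$. So it has a positive
infimum on $x\le Y(t)$. For $x>Y(t)$ it is a supersolution of \eqref{eq}. It
follows that $v\le K_0S$ for some $K_0$. In particular,
\begin{equation}\label{exp}
u(t,Y(t)+y)\le Ce^{-y/2}\qquad\text{for $y\ge0$ and large $t$}.
\end{equation}
Thus $\cP_{V_2}v\ge0$ for the type $3$ potential
$V_2=V+C\one_{y<0}+(2\omega+Ce^{-y/2})\one_{y\ge0}$. On the other hand,
\[
\cP_Vv\le\|g\|_\infty v\one_{y<0}\le\|g\|_\infty K_0S\one_{y<0}.
\]
Therefore $Z=v+2\|g\|_\infty K_0S$ satisfies $\cP_{V_1}Z\le0\le\cP_{V_2}Z$. Apply
Lemma~\ref{L:two} to $Z$, and subtract the contribution of $S$. Since $\varphi_V$,
$\varphi_{V_1}$ and $\varphi_{V_2}$ are all asymptotic to $y$, we find $\alpha$
such that
\[
\lim_{y\to\infty}\limsup_{t\to\infty}\Big|\frac{u(t,Y(t)+y)}{ye^{-y}}-\alpha\Big|=0 .
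\]
Moreover $\alpha>0$, by $\cP_{V_2}v\ge0$ and Lemma~\ref{L:pert}.

In case (i), apply Lemma~\ref{L:match} with $m=Y$ and $\psi=ze^{-z}$. By
uniqueness, the limit is a translate of $\Phi_{1,1}$. In case (ii), apply it with
$m=X=Y-y_0$ and $\psi=e^{-z}\psi_1(z)$. In both cases \eqref{right} follows from
\eqref{exp}.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Let $y=x-X(t)$. Since $\beta^2/4<\mu$, on a large interval there is a positive
Dirichlet eigenfunction $f$ with $f''+gf=\mu'f$ and $\mu'>\beta^2/4$. The function
$\underline u=\delta e^{-X'y/2}f(y)$ satisfies
\[
\underline u_t-\underline u_{xx}-g\underline u=\big(X'^2/4-\mu'-X''y/2\big)\underline u .
\]
It is thus a subsolution for large $t$ and small $\delta$. This gives the lower
bound required in Lemma~\ref{L:match}. We claim that \eqref{right} holds with
$m=X$, and that
\begin{equation}\label{fast}
\limsup_{t\to\infty}u(t,X(t)+y)\le Ce^{-\beta y/2}\qquad\text{for large }y .
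\end{equation}
If $\beta>2$, both follow because $Ke^{-\beta y/2}$ is a supersolution for large
$t$ and $y$.

Let $\beta=2$ and $\eta<\frac32$, and take $\rho=1$ in \eqref{v}. Then
$\Gamma\sim t^\eta$ and $v(t,y_1)\le C_1t^{-\eta}$. For $\ep>0$, extend
$\psi_0+\ep\psi_1$ from $[y_1,\infty)$ to a positive function
$f_\ep\in W^{2,\infty}_{\rm loc}(\R)$ that equals $e^y$ near $-\infty$. The
potential $V=f_\ep''/f_\ep$ is of type $3$ and equals $1-g$ for $y\ge y_1$. Let
$S$ solve $\cP_VS=0$, with $S(T)$ the multiple of $v(T)$ for which
$t^{3/2}S\to f_\ep/f_\ep(y_1)$. Multiplying $S$ by a nondecreasing function of
time gives a supersolution. Hence, for large $K$,
\[
v\le\max\{K,\,2C_1t^{3/2-\eta}\}\,S\qquad\text{for }t\ge T,\ y\ge y_1 .
\]
Since $S\le C\jy t^{-3/2}$, this gives \eqref{right}. Letting $t\to\infty$ and
then $\ep\to0$ gives \eqref{fast}.

Now apply Lemma~\ref{L:match} with $\alpha=0$. If $\beta=2$, take
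$\psi=e^{-z}\psi_1(z)$. If $\beta>2$, take $\psi=e^{-\gamma z}$ with $\gamma$
slightly smaller than $\beta/2$.
\end{proof}

\section{The Fisher--KPP equation behind the interface}\label{S4}

\subsection{Transport of the boundary asymptotics}

For $0<\lambda\le\sqrt R$ and $p\in\R$, let
\[
E_p(t,x)=(x-2\lambda t)^pe^{-\lambda(x-c_\lambda t)},\qquad x>2\lambda t .
\]

\begin{proposition}\label{P:trans}
If $\lambda<\sqrt R$, let $n(t)=c_\lambda t+\frac p\lambda\log t$. If
$\lambda=\sqrt R$, let $n(t)=c_1t$ for some $c_1>2\lambda$. Assume that
$X-n\to+\infty$, and that $w=u/E_p$ satisfies
\begin{equation}\label{bdry}
\lim_{L\to\infty}\lim_{t\to\infty}w(t,X(t)-L)=\alpha\in[0,\infty).
\end{equation}
Then there is $\gamma>0$ such that, for every $\ep>0$ and suitable $L,T,K$,
\[
|w(t,x)-\alpha|\le\ep+Ke^{-\gamma(x-n(t))}\qquad
\text{for }t\ge T,\ n(t)\le x\le X(t)-L .
\]
\end{proposition}

\begin{proof}
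Note that $\beta\ge n'(\infty)>2\lambda$. Set
\[
\gamma=\min\{\lambda,\tfrac12(n'(\infty)-2\lambda)\},\quad
B=e^{-\gamma(x-n(t))},\quad s=x-2\lambda t,\quad y=x-X(t).
\]
If $\lambda<\sqrt R$, let $n_0=n$. If $\lambda=\sqrt R$, let $n_0=c_0t$, where
$c_0\in(2\lambda,c_1)$ satisfies $\lambda(c_0-2\lambda)<\gamma(c_1-c_0)$. We work
in
\[
\Omega=\{t\ge T,\ n_0(t)\le x\le X(t)-L\},
\]
where $s$ is comparable to $t$. On $x=n_0(t)$ we have $B\ge1$, and $w\le CB$
because $u\le M$. For $x\ge n(t)$ in $\Omega$ we have $E_p\le CB$. A computation
gives $\cL w=-uw$, where
\[
\cL=\partial_t-\partial_x^2+2\Big(\lambda-\frac ps\Big)\partial_x-h,\qquad
h=g(y)-R+\frac{p(p-1)}{s^2}.
\]
Since $|h|\le\omega_-(-y)+Ct^{-2}$, we have $\cL B\ge\frac12\gamma^2B$ for large
$L$ and $T$.

To absorb $h$, let $\kappa=\beta/2-\lambda>0$ and
\[
j(y)=2\int_{-\infty}^ye^{-\kappa(y-z)}\omega_-(-z)\,dz,\qquad
J(t,x)=\int_y^{-L}j+T^{-1/2}-t^{-1/2}.
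\]
By {\bf(G)}, $j$ is integrable on $(-\infty,0)$. Given $\ep\in(0,1)$, choose $L$
and then $T$ so large that $0\le J\le\ep$, that $|w-\alpha|\le\ep$ on $x=X(t)-L$,
and that
\[
(\cL+h)J=j'+\Big(X'-2\lambda+\frac{2p}s\Big)j+\tfrac12t^{-3/2}
\ge2\omega_-(-y)+\tfrac12t^{-3/2}\ge2|h| .
\]
Then $\cL(1+J)\ge0\ge\cL(1-J)$. The initial section of $\Omega$ is compact, so for
large $K$ comparison gives
\[
w\le(\alpha+\ep)(1+J)+KB\qquad\text{in }\Omega .
\]
In particular $u\le CE_p\le CB$ for $x\ge n(t)$, while $u\le MB$ for $x\le n(t)$.
Hence, if $\alpha>\ep$ and $K'$ is large,
\[
(\cL+u)\big[(\alpha-\ep)(1-J)-K'B\big]\le\alpha u-\tfrac12\gamma^2K'B\le0 .
\]
After enlarging $K'$, comparison gives $w\ge(\alpha-\ep)(1-J)-K'B$. This
inequality is trivial if $\alpha\le\ep$. Since $\ep$ is arbitrary, the proposition
follows.
\end{proof}

\subsection{Proofs of Theorems \ref{T2} and \ref{T3}}

In the setting of Proposition~\ref{P:int}(b), let $\lambda=\beta/2-\nu$. Then
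\[
\lambda(\beta-c_\lambda)=\beta^2/4-\mu,\qquad q+\lambda\eta=\beta\eta/2-d/2 .
\]
Therefore \eqref{bdry} holds with $p=q$ and
\begin{equation}\label{amp}
\alpha=(2\nu)^{-q}A,\qquad
A:=\lim_{y\to-\infty}e^{-\nu y}\,\alpha_0\varphi_{\mu-g}(y).
\end{equation}
The limit $A$ is positive and finite, because $g-R$ is integrable near $-\infty$.

\begin{proof}[Proof of Theorem \ref{T2}]
Let $n(t)=c_\lambda t+\frac q\lambda\log t$. In case (i), $c_\lambda<\beta$. In
case (ii), $c_\lambda=2$ and $X-n=\lambda^{-1}(\frac32-\eta)\log t$. So
$X-n\to+\infty$ in both cases, and Proposition~\ref{P:trans} applies. Since
$E_q(t,n(t)+z)\to(c_\lambda-2\lambda)^qe^{-\lambda z}$, condition \eqref{tail}
holds with $m=n$ and $\psi=e^{-\lambda z}$. By Lemma~\ref{L:match},
$u(t,n(t)+z)\to\Phi_{\lambda,R}(z-x_\infty)$ locally uniformly, where
\begin{equation}\label{xinf}
e^{\lambda x_\infty}=\Big(\frac{c_\lambda-2\lambda}{2\nu}\Big)^qA .
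\end{equation}
Finally, $u\le Ce^{-\lambda(x-n(t))}$ for $n(t)\le x\le X(t)-L$. Together with
Proposition~\ref{P:int}, this gives \eqref{right}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\lambda=\sqrt R$ and $\Phi=\Phi_{\lambda,R}$. In case (i), \eqref{bdry} holds
with $p=q$ and $\alpha>0$. In case (ii) we set $q=-3$. Then \eqref{bdry} holds
with $p=q$ and $\alpha=0$, by Proposition~\ref{P:int}(a) and
\[
\mu-\beta^2/4+\lambda(\beta-2\lambda)=\nu^2-(\beta/2-\lambda)^2<0 .
\]
Fix $2\lambda<c_1<c<\beta$. Propositions~\ref{P:trans} and~\ref{P:int} give
\begin{equation}\label{ray}
u(t,ct)/E_q(t,ct)\to\alpha,\qquad\sup_{x\ge ct}u(t,x)\to0 .
\end{equation}

\emph{Step 1: comparison functions.} For $p\in[-\infty,\infty)$, fix a solution
$U_p$ as in Theorem~A, with shift $x_p$. For finite $p$ and every $h\in\R$,
\begin{equation}\label{Uray}
U_p(t,ct+h)\sim e^{-\lambda h}E_p(t,ct).
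\end{equation}
This is contained in \cite[Proposition 3.1]{LW}; here is a short proof. Let
$f(x)=e^{\lambda x}U_p(0,x)$ and $Y_s=x-2\lambda s+\sqrt2\,\mathsf B_s$, where
$\mathsf B$ is a Brownian motion. The Feynman--Kac formula reads
\[
U_p(t,x)=e^{-\lambda(x-2\lambda t)}\,
\mathbb E\Big[f(Y_t)\exp\Big(-\int_0^tU_p(t-s,Y_s)\,ds\Big)\Big].
\]
In particular, $U_p\le C(1+t+|x|)^{|p|}e^{-\lambda(x-2\lambda t)}$. Take
$x=ct+h$. On the event $\sup_{s\le t}|\mathsf B_s|\le t^{3/4}$, the time integral
is exponentially small and $f(Y_t)\sim(x-2\lambda t)^p$. The complementary event
contributes less than any power of $t$ to the expectation. This proves
\eqref{Uray}.

Let $\Omega_T=\{t\ge T,\ x\le ct\}$ and
$\sigma(t)=\int_T^t\omega_-(X(s)-cs)\,ds$. By {\bf(G)},
$\sigma_T:=\sigma(\infty)\to0$ as $T\to\infty$. In $\Omega_T$, the function
$e^{-\sigma(t)}u$ is a subsolution of \eqref{hom}, and $e^{\sigma(t)}u$ is a
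supersolution. Let $U$ be a solution and $\bar U\ge0$ a supersolution of
\eqref{hom}, and let $K\ge1$. Writing $\partial_P$ for the parabolic boundary, we
obtain
\begin{equation}\label{comp}
\begin{aligned}
u\le\bar U\ \text{ on }\partial_P\Omega_T\quad&\Longrightarrow\quad
u\le e^{\sigma_T}\bar U\ \text{ in }\Omega_T,\\
U\le Ku+\bar U\ \text{ on }\partial_P\Omega_T\quad&\Longrightarrow\quad
U\le Ke^{\sigma_T}u+\bar U\ \text{ in }\Omega_T .
\end{aligned}
\end{equation}

\emph{Step 2: the case $q\ge-2$.} Here $\alpha>0$. Take $h_\pm$ with
$e^{\lambda h_-}<\alpha<e^{\lambda h_+}$. By \eqref{ray}--\eqref{comp}, for every
large $T$ there is $K$ such that, in $\Omega_T$,
\[
e^{-\sigma_T}\big(U_q(t,x-h_-)-KU_{-\infty}\big)\le u\le
e^{\sigma_T}\big(U_q(t,x-h_+)+KU_{-\infty}\big).
\]
Since $m_q-m_{-\infty}\to\infty$, the term $KU_{-\infty}$ vanishes in the frame
$m_q$. Let $t\to\infty$, then $T\to\infty$, and then
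$h_\pm\to\lambda^{-1}\log\alpha$. We obtain \eqref{right}, and
$u(t,m_q(t)+z)\to\Phi(z-x_q-\lambda^{-1}\log\alpha)$ locally uniformly.

\emph{Step 3: the case $q<-2$.} Let $m=m_{-\infty}$, and fix $q<p<p'<-2$. By
\eqref{ray}--\eqref{comp}, $u\le KU_p$ in some $\Omega_{T_1}$, for some $K\ge1$.
This gives \eqref{right}. Comparison with spatially constant solutions gives
\[
K_T:=\max\Big\{1,\ R^{-1}\sup_{x\le cT}u(T,x)\Big\}\to1\qquad\text{as }T\to\infty .
\]
Let $W_h(t,x)=U_{p'}(t,x+h)$, so that $W_h(t,m(t)+z)\to\Phi(z+h-x_{p'})$. By
\eqref{Uray}, for each $h$ and all large $T$ we have $KU_p\le W_h$ on $x=ct$,
$t\ge T$. Thus \eqref{comp} gives $U_p\le K'u+W_h$ in $\Omega_T$ for some $K'$.
Taking $h$ large, we deduce that
\begin{equation}\label{pos}
\liminf_{t\to\infty}u(t,m(t))>0 .
\end{equation}
Next let $U^T$ solve \eqref{hom} for $t>T$, with
$U^T(T)=\min\{u(T),R\}\one_{x\le cT}$. Then $U^T\le KU_p$, and \eqref{comp} gives
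\[
e^{-\sigma_T}(U^T-W_h)\le u\le e^{\sigma_T}(K_TU^T+W_h)\qquad\text{in }\Omega_T .
\]
By Theorem~A, $U^T(t,m(t)+\cdot)$ converges to a translate of $\Phi$. Choosing $h$
and then $T$ large, we see that $u(t,m(t)+\cdot)$ is locally uniformly Cauchy as
$t\to\infty$, and that its limit is a limit of translates of $\Phi$. By
\eqref{pos} and \eqref{right}, this limit is neither $0$ nor $R$. It is therefore
a translate of $\Phi$.
\end{proof}

\section{Decreasing environments at the critical speed}\label{S5}

We prove Theorem~\ref{T4}. Its statement is unchanged if the wave is translated
and $k_\Phi$ is redefined by $e^{\sqrt Rz}\Phi(z)=C(z+k_\Phi+o(1))$. The scaling
$(t,x,u,\eta)\mapsto(Rt,\sqrt Rx,u/R,\sqrt R\eta)$ therefore reduces it to the
case
\[
R=1,\qquad X'=2-\eta/t,\qquad V:=1-g\ge0,\qquad V(+\infty)>0 .
\]
In this section we set $v(t,y)=e^yu(t,X(t)+y)$, so that
\[
\cN v:=v_t-v_{yy}+\frac\eta t(v_y-v)+Vv+e^{-y}v^2=0 .
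\]
We construct barriers that are strict by a relative margin $\ep/t$. This margin is
not integrable in time, which is why the initial data are forgotten.

\subsection{Construction of the barriers}

\emph{The front.} Let $\Phi=\Phi_{1,1}$ and $P(z)=e^z\Phi(z)=z+k_\Phi+p(z)$. From
$P''=\Phi P$ and $\Phi'<0$ we get
\begin{equation}\label{P}
0<P'<\min\{1,P\},\qquad1-P'\le C(1+z_+)\Phi,\qquad
p,p',p''=O(z^2e^{-z})\ \text{ as }z\to\infty .
\end{equation}

\emph{The interface.} For $y\le-1$, define
\[
\varrho(y)=|y|^{-3}+|y|^{-3/2}\int_{|y|/2}^\infty s^{3/2}\omega_-(s)\,ds,
\]
and let $\varrho(y)=\varrho(-1)$ for $y\ge-1$. The moment condition gives
$\int_{-\infty}^0|y|\varrho<\infty$. Since $\omega_-(|y|)$ and
$|y|^{3/2}\varrho(y)$ are nonincreasing in $|y|$, we also have, for $y\le-1$,
\begin{equation}\label{rho}
|y|V\le C\varrho,\qquad\int_{-\infty}^y\varrho\le2|y|\varrho(y),\qquad
\varrho(y)=o(y^{-2})\ \text{ as }y\to-\infty .
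\end{equation}
Choose $y_1$ with $\inf_{y\ge y_1}V>0$. Take a bounded $C^2$ function $\chi$,
constant near $+\infty$, with $\chi''=-\varrho$ on $(-\infty,y_1]$. After adding a
large constant, we have $\chi\ge1$ and
\begin{equation}\label{chi}
V\chi-\chi''\ge\varrho\qquad\text{on }\R .
\end{equation}
Fix $\ep\in(0,1)$ and a sign $\pm$. Put
\[
\phi_\pm=\phi\pm\ep\chi,\qquad y_\pm=y_g\pm\ep\chi(-\infty),\qquad
r(y)=\phi_\pm(y)-(y_\pm-y).
\]
By \eqref{rho},
\begin{equation}\label{r}
r(-\infty)=0,\qquad|r'|\le C|y|\varrho,\qquad|r''|\le C\varrho\qquad\text{for }y\le-1 .
\end{equation}

\emph{The strip between them.} Let
\[
\ell(t)=(3\pi^2t)^{1/3}+\tfrac34-\tfrac32\eta\mp\tfrac92\ep,\qquad
L(t)=\ell(t)-y_\pm-k_\Phi,\qquad z=y+L(t).
\]
Note that $\ell'$ is of order $\ell^{-2}$, and $1/t$ is of order $\ell^{-3}$. For
$0<\theta<\ell$, let
\[
F(t,\theta)=\frac\ell\pi\sin\frac{\pi\theta}\ell\,
\exp\Big(-L+\frac{\ell'(\ell^2-\theta^2)}{4\ell}\Big),
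\]
and let $F=0$ for $\theta\le0$. For $0<\theta<\ell$ we have
\begin{equation}\label{F1}
\frac{F_\theta}F=\frac\pi\ell\cot\frac{\pi\theta}\ell-\frac{\ell'\theta}{2\ell},\qquad
\frac{F_{\theta\theta}}F=-\frac{\pi\ell'\theta}{\ell^2}\cot\frac{\pi\theta}\ell
-\frac{\pi^2}{\ell^2}-\frac{\ell'}{2\ell}+\Big(\frac{\ell'\theta}{2\ell}\Big)^2 .
\end{equation}
The cotangent terms cancel in $F_t-F_{\theta\theta}$. By the choice of $\ell$,
\begin{equation}\label{F2}
\frac{F_t-F_{\theta\theta}}F=-\ell'+\frac{\pi^2}{\ell^2}+\frac{3\ell'}{2\ell}+O(t^{-4/3})
=\frac{\eta\pm3\ep}t+O(t^{-4/3}).
\end{equation}

We join the three pieces through the argument of $F$. Let $\zeta$ be smooth, with
$\zeta=0$ on $(-\infty,-\frac23]$ and $\zeta=1$ on $[-\frac13,\infty)$. Define
\[
\Theta(t,y)=y_\pm-y+\zeta(y/\ell)\,r(y)-\big(1-\zeta(y/\ell)\big)p(z),\qquad
v_\pm=(1\pm\ep)F(t,\Theta).
\]
Thus $\Theta=\phi_\pm(y)$ for $y\ge-\ell/3$, and $\Theta=\ell-P(z)$ for
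$y\le-2\ell/3$.

\begin{lemma}\label{L:bar}
For all large $t$, we have $\pm\cN v_\pm\ge\frac\ep tv_\pm$ wherever $v_\pm>0$.
\end{lemma}

\begin{proof}
By \eqref{F2}, $\cN v_\pm/v_\pm=\pm3\ep/t+O(t^{-4/3})+Q$, where
\[
Q=(1-\Theta_y^2)\frac{F_{\theta\theta}}F
+\Big(\Theta_t-\Theta_{yy}+\frac\eta t\Theta_y\Big)\frac{F_\theta}F+V+(1\pm\ep)e^{-y}F .
\]
It suffices to show that $\pm Q\ge-\ep/t$ for large $t$. For $y\ge-2\ell/3$, the
last term of $Q$ is $O(\ell e^{-\ell/3})$.

\emph{Case 1: $y\ge-\ell/3$.} Here $0<\Theta=\phi_\pm\le\ell/2$. By \eqref{F1},
$F_\theta/F=1/\theta+O(\theta\ell^{-2})$ and $F_{\theta\theta}/F=O(\ell^{-2})$.
Since $\phi_\pm'$ is bounded,
\begin{equation}\label{Q1}
\phi_\pm Q=\pm\ep(V\chi-\chi'')
+O(\ell^{-2})\big(\phi_\pm|1-\phi_\pm'^2|+\phi_\pm^2|\phi_\pm''|\big)+O(1/t).
\end{equation}
By \eqref{chi}, the first term has the desired sign and size at least
$\ep\varrho$. Fix $y_2\ge1$ so large that, for $y\le-y_2$, we have
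$\phi_\pm\ge|y|/2$ and the last term is at most $\ep\phi_\pm/(2t)$ in size.

For $y\ge-y_2$, both error terms tend to zero uniformly, while $\varrho$ has a
positive infimum. For $y\le-y_2$, the middle term is $O(y^2\varrho/\ell^2)$ by
\eqref{r}. Fix $\delta>0$ so small that this is at most $\ep\varrho$ for
$|y|\le\delta\ell$. For $|y|\ge\delta\ell$, it is $o(\ell^{-2})=o(\phi_\pm/t)$ by
\eqref{rho}. So $\pm Q\ge-\ep/t$ throughout.

\emph{Case 2: $-2\ell/3\le y\le-\ell/3$.} By \eqref{P}, \eqref{rho} and \eqref{r},
\[
\Theta_y=-1+o(\ell^{-1}),\qquad\Theta_{yy}=o(\ell^{-2}),\qquad
\Theta_t=o(\ell^{-2}),\qquad V=o(\ell^{-3}).
\]
Also $F_\theta/F=O(\ell^{-1})$ and $F_{\theta\theta}/F=O(\ell^{-2})$. Hence
$Q=o(1/t)$.

\emph{Case 3: $y\le-2\ell/3$.} Here $0<P\le\ell/2$ and $V=o(1/t)$. Moreover
$\Theta_y=-P'$, $\Theta_{yy}=-\Phi P$ and $\Theta_t=\ell'(1-P')$. At
$\theta=\ell-P$ we have
\begin{equation}\label{F3}
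\frac{F_\theta}F=-\frac1P+O\Big(\frac{1+P}{\ell^2}\Big),\quad
\frac{F_{\theta\theta}}F=\frac{\ell'}P+O(\ell^{-2}),\quad
e^{-y}F=\Phi(z)\Big(1+O\Big(\frac{1+P^2}{\ell^2}\Big)\Big).
\end{equation}
The two terms of $Q$ that contain $\ell'/P$ add up to $\ell'(1-P')P'/P$. Using
\eqref{P}, we obtain
\[
Q=\pm\ep\Phi+O\Big(\frac{1+z_+^2}{\ell^2}\,\Phi\Big)+\frac\eta t\frac{P'}P+o(1/t).
\]
For a small $\delta>0$, the second term is at most $\ep\Phi/2$ in size when
$z\le\delta\ell$, and it is $o(1/t)$ when $z\ge\delta\ell$. For a large fixed
$z_2$, the third term is at most $\ep/(2t)$ in size when $z\ge z_2$. When
$z\le z_2$ and $t$ is large, it is at most $\ep\Phi/2$. Again $\pm Q\ge-\ep/t$.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}

Fix a large $T$. The function $e^{-y}v_+(T,y)$ has a positive infimum on each left
half-line, and $v_+(T,y)$ has a positive limit at $+\infty$. The function
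$e^{-y}v_-(T,y)$ is bounded and vanishes for large $y$. Hence
$K^{-1}v_-\le v\le Kv_+$ at time $T$, for some $K\ge1$.

Let $\vartheta(t)=\max\{1,K(T/t)^\ep\}$. By Lemma~\ref{L:bar}, $\vartheta v_+$ is
a supersolution, and $v_-/\vartheta$ is a subsolution where it is positive. Since
$\vartheta=1$ for large $t$, comparison gives
\[
v_-\le v\le v_+\qquad\text{for all large }t .
\]
By \eqref{F3}, and the bound $e^{-y}F=O(\ell e^{-\ell/3})$ for $y\ge-2\ell/3$,
\[
e^{-y}v_\pm(t,y)=(1\pm\ep)\Phi(y+L(t))+o(1)\qquad\text{uniformly in }y\in\R .
\]
For both signs, $L(t)=(3\pi^2t)^{1/3}+\frac34-\frac32\eta-y_g-k_\Phi+O(\ep)$.
Letting $\ep\to0$ completes the proof.\qed

\section{Sharpness of the tail conditions}\label{S6}

\begin{proof}[Proof of Theorem \ref{T5}]
(i) We compare $g$ with truncated monotone profiles $g_n$ that satisfy {\bf(G)},
keeping $u_0$ fixed. For $g_n$, let $v_n=\lim_{t\to\infty}t^{3/2}v$ be the limit
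in Proposition~\ref{P:int}(b), and let $A_n$ be the constant in \eqref{amp}. The
function $v_n$ is increasing and solves $v_n''=(1-g_n)v_n$. By comparison, it
depends monotonically on the profile. In view of \eqref{xinf}, it suffices to find
$g_n\le g$ with $A_n\to\infty$ in the first case, and $g_n\ge g$ with $A_n\to0$ in
the second.

If $I_-=\infty$, let $g_n=R$ for $y<-n$, and $g_n=g$ elsewhere. Then
$v_n\ge v_1\ge ce^{\nu y}$ for $y\le0$, with $c>0$. Integrating
$\big(e^{-\nu y}(v_n'+\nu v_n)\big)'=-(g_n-R)e^{-\nu y}v_n$ over $(-\infty,0)$
gives
\[
2\nu A_n\ge c\int_{-n}^0(g-R)\to\infty .
\]

If $I_+=\infty$, let $g_n=1$ for $y>n$, and $g_n=g$ elsewhere. On $y\le0$, the
function $v_n/A_n$ does not depend on $n$. By convexity, $v_n(y)\ge cA_ny$ for
$y\ge0$. Hence
\[
v_1'(\infty)\ge v_n'(\infty)\ge\int_0^n(1-g)v_n\ge cA_n\int_0^ny(1-g),
\]
and $A_n\to0$.

(ii) Let $g_n=R$ for $y<-n$, and $g_n=g$ elsewhere, so that $g_n\ge g$. By
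Theorem~\ref{T4}, it suffices to show that $y_{g_n}\to-\infty$. The corresponding
functions $\phi_n$ are convex, so $\phi_n\ge y_{g_n}-y$ and $|\phi_n'(0)|\le1$.
Since $\phi_n'(0)/\phi_n(0)$ does not depend on $n$, the values $\phi_n(0)$ are
bounded. Integration by parts gives
\[
y_{g_n}=\phi_n(0)-\int_{-n}^0|y|(R-g)\phi_n\,dy .
\]
If $y_{g_n}\ge-C$ along a subsequence, then
$\int_{-\infty}^0|y|(|y|-C)_+(R-g)\,dy<\infty$. This contradicts the hypothesis.
\end{proof}

\appendix
\section{Appendix: Proof of Lemma \ref{L:semi}}

For $t\le1$, use $\|e^{-tH}\|_{L^2\to L^\infty}\le Ct^{-1/4}$. For $t\ge1$, the
same estimate shows that the spectrum above any level $k_0^2>0$ contributes
$O(e^{-k_0^2t}\|f\|_2)$ in $L^\infty$. If $d=0$, then $0$ is a simple isolated
eigenvalue, and the lemma follows.

Let $d\in\{1,3\}$ and $\varphi=\varphi_V$. Choose $y_1<0$ and $k_0>0$ with
$V\ge2k_0^2$ on $(-\infty,y_1]$. For $0<k\le k_0$, let $\varphi_k$ solve
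$H\varphi_k=k^2\varphi_k$, with $\varphi_k(-\infty)=0$ and
$\varphi_k(y_1)=\varphi(y_1)$. Then $0<\varphi_k\le\varphi(y_1)$ on
$(-\infty,y_1]$, and $\varphi_k\to\varphi$ in $C^1_{\rm loc}$ as $k\to0$. For
$y\ge0$,
\[
\varphi_k(y)=\varphi_k(0)\cos ky+\varphi_k'(0)\frac{\sin ky}k
+\int_0^y\frac{\sin k(y-z)}kV(z)\varphi_k(z)\,dz .
\]
Gronwall's inequality gives $|\varphi_k(y)|\le C\jy$, uniformly in $k$. The
function $a_k=\varphi_k^2+k^{-2}\varphi_k'^2$ satisfies
\begin{equation}\label{ak}
|(\log a_k)'|\le|V|/k,
\end{equation}
so it has a positive limit $a(k)$ at $+\infty$.

Let $f_k\sim e^{iky}$ be the Jost solution at $+\infty$. At energy $k^2+i0$, the
resolvent kernel is
$\varphi_k(\min\{y,z\})f_k(\max\{y,z\})/(\varphi_k'f_k-\varphi_kf_k')$. Its
imaginary part is $\varphi_k(y)\varphi_k(z)/(k\,a(k))$. Since $0$ is not an
eigenvalue, Stone's formula gives, for $t\ge1$,
\begin{equation}\label{stone}
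e^{-tH}f(y)=\frac2\pi\int_0^{k_0}e^{-tk^2}(f,\varphi_k)\varphi_k(y)\frac{dk}{a(k)}
+O\big(e^{-k_0^2t}\|f\|_2\big).
\end{equation}
We claim that $1/a(k)\sim k^{d-1}$ as $k\to0$. Given this, the lemma follows from
\eqref{stone} and dominated convergence, because
$|(f,\varphi_k)|\le C\|\jy^2f\|_2$ and
$\frac2\pi\int_0^\infty e^{-tk^2}k^{d-1}dk=\kappa_dt^{-d/2}$.

Let $d=3$. From
$\big(e^{iky}(\varphi_k'-ik\varphi_k)\big)'=e^{iky}V\varphi_k$ and dominated
convergence,
\[
k\sqrt{a(k)}=\Big|\varphi_k'(0)-ik\varphi_k(0)+\int_0^\infty e^{iky}V\varphi_k\Big|
\to\varphi'(0)+\int_0^\infty V\varphi=1 .
\]

Let $d=1$. On $[0,\infty)$, $\varphi$ lies between two positive constants, and
$\varphi'(y)=-\int_y^\infty V\varphi=o(1/y)$. The ratio $w=\varphi_k/\varphi$
satisfies $\varphi^2w'=-k^2\int_{-\infty}^y\varphi\varphi_k$. Fix a small
$\ep>0$. On $[0,\ep/k]$ this gives $w=1+O(\ep^2)+o(1)$ and $w'=O(\ep k)+o(k)$ as
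$k\to0$. Hence $a_k(\ep/k)=1+O(\ep^2)+o(1)$. By \eqref{ak},
\[
|\log a(k)-\log a_k(\ep/k)|\le\frac1\ep\int_{\ep/k}^\infty y|V|\,dy\to0 .
\]
Since $\ep$ is arbitrary, $a(k)\to1$. This proves the claim.\qed

\end{document}
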